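\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divv}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{introtheorem}{Theorem}

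\title{Semi-factorial nodal curves and local Picard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orecchia's criterion reads off from a labelled dual graph whether all line bundles on the generic fibre of a split nodal curve over a discrete valuation ring extend to the whole curve. We give a short proof that uses no blowing-up. Each node contributes an obstruction in a cyclic group, and the criterion says when these obstructions can be cancelled by a divisor supported on the special fibre.

Over a strictly henselian base, the argument also computes the cokernel of the restriction map on Picard groups. We point out a correction that the original statement needs when a whole circuit of nodes persists in the generic fibre.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $R$ be a discrete valuation ring, with uniformizer $t$ and fraction field $K$, and put $S=\Spec R$. In the terminology of P\'epin \cite{Pepin}, an $S$-scheme $\X$ is \textit{semi-factorial} when
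$$\Pic(\X)\ra\Pic(\X_K)$$
is onto. P\'epin constructed semi-factorial models by blowing up. Orecchia \cite{Orecchia} then determined when a given nodal curve is already semi-factorial, assuming that the nodes of its special fibre are split.

At such a node $e$ the curve has formal equation $xy=c$ with $c\in tR$. The valuation of $c$ defines a label $l(e)\in\Z_{\geq1}\cup\{\infty\}$ on the corresponding edge of the dual graph $\Gamma=(V,E)$. We regard $\infty$, like $0$, as divisible by every integer, and we put $\Z/\infty\Z=\Z$. The pair $(\Gamma,l)$ is \textit{circuit-coprime} if there is no circuit whose labels are all divisible by one prime number. Our purpose is to give a short proof of the following result.

\begin{introtheorem}[Theorem \ref{main}]
Let $\X\ra S$ be a nodal curve whose special fibre has split singularities. For $\X$ to be semi-factorial it is sufficient that $(\Gamma,l)$ be circuit-coprime. When $R$ is strictly henselian, it is also necessary.
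\end{introtheorem}

The generic fibre may be singular, and there is no hypothesis of completeness, excellence or perfectness. This is Theorem 6.3 of \cite{Orecchia}, with one correction. In that paper circuit-coprimality is tested after contracting the edges labelled $\infty$. The two conventions agree unless some circuit consists entirely of such edges, and in that case the sufficiency statement with the contraction convention is false: a constant nodal cubic is a counterexample. All the remaining cases of sufficiency, and the whole necessity statement, follow from the theorem above (Remark \ref{conventions} and Example \ref{cubic}).

The proof in \cite{Orecchia} extends a line bundle to an iterated blow-up of $\X$, by a generalization of N\'eron's smoothening process. It then adjusts the multidegree, using Smith normal forms of circuit matrices, and returns to $\X$ by the theorem on formal functions. The revised account in \cite{Thesis}, Part II, takes the same route, with $K$ assumed perfect. Our use of $\infty$ as a zero label follows section 11 of that thesis.

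We work on $\X$ itself, in three steps:
\begin{itemize}
\item The punctured formal neighbourhood of a node $e$ has Picard group $\Z/l(e)\Z$, generated by a branch of the special fibre.
\item A line bundle on $\X_K$ always extends to the complement of the nodes of the special fibre. The extension continues across the nodes exactly when its class in $\bigoplus_e\Z/l(e)\Z$ is zero.
\item Choosing another extension changes this class by an element in the image of the coboundary map $d\colon\Z^V\ra\bigoplus_e\Z/l(e)\Z$, and $d$ is onto exactly when $(\Gamma,l)$ is circuit-coprime.
\end{itemize}
For necessity, one section through each non-regular node shows that every class occurs.

The ingredients have precedents. That extension across isolated points of a surface is governed by local Picard groups is the content of Jaffe's exact sequence (\cite{Hartshorne}, 2.15; see also \cite{HP}, section 2). For a finite label the local group is the classical class group of a singularity of type $A$ (see \cite{Lipman}); for the surface $xy=0$ over a field it is computed in \cite{Kollar}, Example 28. Our computation adapts the familiar Weierstrass argument for functions on an annulus. Poiret uses local factoriality to extend line bundles across nodes of prime thickness, over bases of any dimension (\cite{Poiret}, Lemma 6.2). Finally, the map $d$ appears in section 2 of \cite{Edixhoven}, where Edixhoven, following Raynaud, identifies its kernel with the Cartier divisors supported on the special fibre; compare \cite{Orecchia}, Lemma 6.2. The point of this note is that the cokernel of $d$ gives Orecchia's criterion directly. We prove everything that we need from this list.

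\subsection*{Outline}
Section \ref{s1} fixes notation and recalls the local equation of a node. The local Picard group is computed in section \ref{s2}, and section \ref{s3} treats the extension of line bundles. Section \ref{s4} consists of one lemma on graphs. In section \ref{s5} we deduce the theorem and compare the two conventions for infinite labels.

\section{Preliminaries}\label{s1}

\subsection{Nodal curves}
We keep the notation $R,t,K,S$. Let $k$ be the residue field of $R$, and let $\wh R$ and $\wh K$ be the completions of $R$ and $K$.

Throughout, $\X\ra S$ is a \textit{nodal curve}: it is proper and flat, and its geometric fibres are connected curves with at worst ordinary double points. We assume that $\X_k$ has \textit{split singularities}: the points of its normalization that lie over singular points are $k$-rational. From now on, \textit{node} means singular point of $\X_k$. We use the standard description of $\X$ near a node.

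\begin{lemma}[\cite{Liu}, Corollary 10.3.22; \cite{Stacks}, Tag 0CBY]\label{structure}
Let $e$ be a node.
\begin{itemize}
\item[i)] There is an $\wh R$-isomorphism $\wh\O_{\X,e}\cong\wh R[[x,y]]/(xy-c)$ with $c\in tR$. The valuation of $c$, called the thickness of $e$, depends only on $e$.
\item[ii)] If $R$ is strictly henselian, such an isomorphism is induced by \'etale $S$-morphisms
$$\X\longleftarrow W\longrightarrow\Spec R[x,y]/(xy-c)$$
that send a point $w\in W(k)$ to $e$ and to the origin $(t,x,y)$ respectively.
\end{itemize}
\end{lemma}

We fix an isomorphism as in i) at every node. When $R$ is strictly henselian we take it to come from ii).

\subsection{The labelled graph}
Let $X_v$, for $v\in V$, be the irreducible components of $\X_k$, and let $E$ be the set of nodes. In the \textit{dual graph} $\Gamma=(V,E)$, a node joins the components that carry its two branches. Its label $l(e)$ is its thickness. Loops and pairs of parallel edges count as circuits.

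\begin{definition}\label{cc}
For a prime number $p$, let $\Gamma_p$ be the subgraph of $\Gamma$ with vertex set $V$ and with those edges whose label is $\infty$ or a multiple of $p$. We call $(\Gamma,l)$ \textit{circuit-coprime} if none of the graphs $\Gamma_p$ contains a circuit.
\end{definition}

\section{Line bundles around a node}\label{s2}

In this section $c\in tR$ has valuation $n\in\Z_{\geq1}\cup\{\infty\}$, and
$$A=\wh R[[x,y]]/(xy-c),\qquad T=\Spec A\setminus\{(t,x,y)\}.$$
The ring $A$ is Cohen--Macaulay of dimension $2$, so $T$ has dimension $1$ and $H^0(T,\O_T)=A$. The special fibre of $T$ consists of the two reduced points $Y=(t,x)$ and $Y'=(t,y)$, which we call the \textit{branches}. Their local rings are discrete valuation rings with uniformizer $t$, and $\divv(t)=Y+Y'$.

\begin{lemma}\label{principal}
Let $\p\subset A$ be a prime of height one, with $t\notin\p$ and $(x,y)\not\subset\p$. Then the ideal $\p A[1/t]$ is principal.
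\end{lemma}

\begin{proof}
By symmetry we may assume $x\notin\p$. The ring $A/(\p,t)$ is artinian with residue field $k$, so by completeness $A/\p$ is finite over $\wh R$. Hence the images of $x$ and $y$ in the domain $A/\p$ have monic minimal polynomials $g$ and $h$ over $\wh K$ with coefficients in $\wh R$, and $g(0)\neq0$. Weierstrass division by $g(x)$ and then by $h(y)$ shows that every element of $A$ is congruent, modulo $(g(x),h(y))\subset\p$, to a polynomial in $x,y$. Thus $\p$ is generated by polynomials.

Since $x$ is invertible in $\wh K[x]/(g(x))$, the ring
$$\wh K[x,y]/(xy-c,\,g(x))\cong\wh K[x]/(g(x))$$
is a field. It therefore injects into $(A/\p)[1/t]$. So every polynomial in $\p$ is a multiple of $g(x)$ in $A[1/t]$, and $g(x)$ generates $\p A[1/t]$.
\end{proof}

\begin{proposition}\label{local}
There is an isomorphism $\Pic(T)\cong\Z/n\Z$ under which $Y$ has class $1$ and $Y'$ has class $-1$.
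\end{proposition}

\begin{proof}
Let $\p$ be as in Lemma \ref{principal}. The lemma shows that $A_\p$ is a discrete valuation ring and that the divisor $\p$ is linearly equivalent to a combination of $Y$ and $Y'$. Apart from these primes and the branches, the only possible closed point of $T$ is $(x,y)$, which occurs when $c=0$. Any line bundle on $T$ can be trivialized on a dense open subset, which we choose to contain this last point if $c=0$. The divisor of the trivializing section is then a combination of branches and primes $\p$ as above. As $Y'\sim-Y$, it follows that $Y$ generates $\Pic(T)$.

It remains to find the order of $Y$. Near $Y$ the function $y$ is a unit and $x=c/y$. If $n<\infty$, then $x$ has no other zero on $T$, so $\divv(x)=nY$. Now let $n$ be arbitrary, and suppose that $mY\sim0$ with $0<m<n$. The ideal sheaf of $mY$ is then generated by some $f\in H^0(T,\O_T)=A$. Since $x$ vanishes at $Y$ to order greater than $m$, we have $x=ff'$, where $f'\in A$ also vanishes at $Y$. This puts $x$ in the square of the maximal ideal of $A$, which is absurd because $A/(t,y)=k[[x]]$.
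\end{proof}

\section{Extending line bundles}\label{s3}

Let $\U=\X\setminus E$. Its generic fibre is $\X_K$. Its special fibre is the disjoint union of the regular curves $U_v=X_v\setminus E$, each of which is locally cut out by $t$. Thus the $U_v$ are Cartier divisors, and $\U$ is regular at every point of $\U_k$.

For a node $e$, let $A_e=\wh\O_{\X,e}$ and let $T_e$ be its punctured spectrum. This is the preimage of $\U$ in $\Spec A_e$. We write $\M|_{T_e}$ for the pullback of a sheaf $\M$ on $\U$.

\begin{lemma}\label{extension}\leavevmode
\begin{itemize}
\item[i)] The map $\Pic(\U)\ra\Pic(\X_K)$ is onto, and the classes of the $U_v$ generate its kernel.
\item[ii)] A line bundle $\M$ on $\U$ extends to a line bundle on $\X$ if and only if $\M|_{T_e}$ is trivial for every node $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a line bundle $\M$ on an open subset of the noetherian scheme $\X$, choose a coherent sheaf $\mathcal G$ on $\X$ extending $\M^{-1}$. Its dual $\mathcal F=\mathcal G^\vee$ is a coherent extension of $\M$. We use this sheaf in both parts.

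i) Let $\M$ be given on $\X_K$. For $z\in\U_k$, the stalk $\mathcal F_z$ is reflexive of rank one over a regular, hence factorial, local ring, and so it is free. Thus $\mathcal F|_\U$ is a line bundle extending $\M$. If a line bundle on $\U$ is trivial on $\X_K$, a trivialization is a meromorphic section whose divisor is supported on $\U_k$. By regularity, this divisor is a combination of the $U_v$.

ii) The condition is necessary because $A_e$ is local. Conversely, assume that it holds. Flat base change and the equality $A_e=H^0(T_e,\O_{T_e})$ give
$$\mathcal F_e\otimes A_e=\Hom_{A_e}(\mathcal G_e\otimes A_e,\,A_e)=\Hom_{\O_{T_e}}(\M^{-1}|_{T_e},\,\O_{T_e})\cong A_e.$$
By faithful flatness, $\mathcal F_e$ is free of rank one. This holds at every node, so $\mathcal F$ is a line bundle.
\end{proof}

\section{Graph theory}\label{s4}

We orient $\Gamma$ by letting $e^+$ and $e^-$ be the vertices whose components carry the branches $Y$ and $Y'$ of $T_e$. Consider the coboundary map
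$$d\colon\Z^V\ra\bigoplus_{e\in E}\Z/l(e)\Z,\qquad(d\varphi)(e)=\varphi(e^+)-\varphi(e^-).$$

\begin{lemma}\label{graph}
The map $d$ is onto if and only if $(\Gamma,l)$ is circuit-coprime.
\end{lemma}

\begin{proof}
The group $\coker d$ is finitely generated, so it vanishes exactly when $\Hom(\coker d,\F_p)=0$ for all primes $p$. A homomorphism $\bigoplus_e\Z/l(e)\Z\ra\F_p$ is the same as a $1$-chain $\sum z_e\,e$ on $\Gamma_p$ with coefficients in $\F_p$. It kills the image of $d$ exactly when its boundary $\sum z_e(e^+-e^-)$ is zero. Hence
$$\Hom(\coker d,\F_p)=H_1(\Gamma_p,\F_p),$$
and this group is zero if and only if $\Gamma_p$ has no circuit.
\end{proof}

\section{Semi-factoriality of nodal curves}\label{s5}

\begin{theorem}\label{main}
Let $\X\ra S$ be a nodal curve whose special fibre has split singularities. There is an exact sequence
$$\Pic(\X)\ra\Pic(\X_K)\xrightarrow{\ \overline\rho\ }\coker d,$$
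and $\overline\rho$ is onto if $R$ is strictly henselian. Consequently:
\begin{itemize}
\item[i)] if $(\Gamma,l)$ is circuit-coprime, then $\X$ is semi-factorial;
\item[ii)] if $R$ is strictly henselian and $\X$ is semi-factorial, then $(\Gamma,l)$ is circuit-coprime.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{local}, pulling back to the $T_e$ defines a homomorphism
$$\rho\colon\Pic(\U)\ra\bigoplus_{e\in E}\Pic(T_e)=\bigoplus_{e\in E}\Z/l(e)\Z.$$
As $U_v$ is locally cut out by $t$, its pullback to $T_e$ is the sum of the branches carried by $X_v$. So $\rho$ sends the class of $\sum_v\varphi(v)U_v$ to $d\varphi$.

Let $L$ be a line bundle on $\X_K$. By Lemma \ref{extension} i), as $\M$ runs through the extensions of $L$ to $\U$, the elements $\rho(\M)$ fill out exactly one coset of the image of $d$. We define $\overline\rho(L)$ to be this coset. By Lemma \ref{extension} ii), $L$ extends to $\X$ if and only if the coset contains $0$. This proves exactness.

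Now let $R$ be strictly henselian. We show that the image of $\rho$ contains the generator of each summand $\Z/l(e)\Z$. We may assume $l(e)>1$, so that $c/t\in tR$ in the chart of Lemma \ref{structure} ii). The $R$-point $(x,y)=(t,c/t)$ specializes to the origin. By Hensel's lemma it lifts to a section of $W$ through $w$, which gives a section $\sigma$ of $\X$ through $e$. The closed subscheme $P=\sigma(S)\cap\U$ of $\U$ is a single point of $\X_K$, and this point is smooth because its coordinate $x=t$ is non-zero. Thus $P$ is a Cartier divisor on $\U$.

Since $\sigma$ meets no other node, $P$ pulls back to zero on $T_{e'}$ for $e'\neq e$. On $T_e$ its ideal is $(x-t,\,y-c/t)$. The identity
$$y\,(x-t)=-t\,(y-c/t)$$
shows that $x-t$ generates this ideal where $t$ is invertible. It also shows that $x-t$ has order one at $Y$, where $y$ and $y-c/t$ are units. At $Y'$ the function $x-t$ is a unit. Hence $\divv(x-t)=P|_{T_e}+Y$, and $\rho(\O_\U(-P))$ is the required generator. So $\rho$ and $\overline\rho$ are onto.

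Statements i) and ii) now follow from Lemma \ref{graph}.
\end{proof}

\begin{remark}\label{conventions}
Let $\Gamma_\infty$ be the subgraph formed by the edges labelled $\infty$. The condition of \cite{Orecchia}, section 5.5, is that for every $p$ the graph $\Gamma_p/\Gamma_\infty$, obtained by contracting all these edges, has no circuit. A count of edges, vertices and components gives the relation
$$b_1(\Gamma_p)=b_1(\Gamma_\infty)+b_1(\Gamma_p/\Gamma_\infty)$$
between first Betti numbers. So Definition \ref{cc} amounts to that condition together with the requirement that $\Gamma_\infty$ have no circuit. It follows that Theorem \ref{main} implies part ii) of \cite{Orecchia}, Theorem 6.3, in all cases, and part i) whenever $\Gamma_\infty$ has no circuit. If $\Gamma_\infty$ does have a circuit and $R$ is strictly henselian, Theorem \ref{main} shows that $\X$ is never semi-factorial.
\end{remark}

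The need for the extra requirement can also be seen directly, over any $R$.

\begin{example}\label{cubic}
Let $\X$ be the nodal cubic obtained from $\mathbb P^1_R$ by identifying the sections $0$ and $\infty$. Its graph is one loop labelled $\infty$, so no circuit is left after contraction. A line bundle of degree zero on $\X$, or on $\X_K$, is trivial on the normalization and is classified by the scalar that glues its fibres at $0$ and $\infty$. In degree zero, the map $\Pic(\X)\ra\Pic(\X_K)$ is therefore the inclusion $R^\times\subset K^\times$, and $\X$ is not semi-factorial. The quotient $K^\times/R^\times\cong\Z$ agrees with $\coker d$.
\end{example}

\end{document}
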